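\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}

\title{Policy Convergence for Independent Q-Learning\\ in Cooperative Markov Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent Q-learning is the simplest way to train a team. Each agent runs ordinary Q-learning on its own actions and treats its teammates as part of a fixed environment. This model is misspecified, because the teammates are learning too, so single-agent convergence theory does not apply. Claus and Boutilier argued informally in 1998 that such agents still reach an equilibrium in repeated cooperative games. The convergence proofs we know for cooperative Markov games concern modified algorithms, for example with frozen policies or a second learning rate.

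We prove that unmodified $\eps$-greedy independent Q-learning converges almost surely to a deterministic Markov perfect equilibrium in generic irreducible discounted cooperative Markov games. The result allows any number of agents, noisy rewards and a single trajectory. The exploration rate may be a small constant or may decrease slowly to zero. The proof identifies hidden parameters, the joint leads of the agents' greedy actions, that evolve like the table of a single learner. We also show that the admissible exploration rate must depend on the game: for every constant rate below $6/7$, there is a two-state game in which the learned policy almost surely never settles.
\end{abstract}

\section{Introduction}

Many sequential decisions are made by teams. Robots share a warehouse, traffic signals share a road network, and routers share links. In each case the agents receive a common reward, but no agent sees what the others do.

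A standard baseline for such problems is independent Q-learning \cite{tan,sen}. Every agent keeps a table indexed by the state and its own action, and updates it as in single-agent Q-learning \cite{watkins}. It usually plays the action with the largest entry and occasionally explores. The method needs no communication, and its memory grows only linearly with the number of agents. Its empirical successes and failures are well documented \cite{matignon}.

Each agent, however, works with a \emph{misspecified model}. It assumes that the consequences of an action have a fixed law, whereas that law changes whenever a teammate changes its policy. The agents' estimates determine their policies, and their policies determine each other's data.

We address the resulting question: \textbf{does independent Q-learning converge to an equilibrium when all agents share one reward?} For repeated games, Claus and Boutilier \cite{claus} asserted that it does and gave an informal argument. We are not aware of a proof for general repeated cooperative games, or of any such result for discounted cooperative Markov games.

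The main obstacle is that nothing obvious improves along the trajectory. Two agents can change actions at the same moment and lower the team's reward. An action can also look good only because it was last tried against a teammate's earlier policy. In a Markov game, one such error lowers the values of other states and can cause further errors there.

Our approach has parallels with that of Guo and Xu \cite{guoxu}, who study policy convergence for contextual bandits with misspecified reward models. They view a policy as a function of summary statistics and analyze those statistics by stochastic approximation. When the statistics do not contract, they pass to hidden parameters that do. Here the summary statistics are the Q-tables, and we also track auxiliary quantities that we call \emph{joint leads}. The joint lead of the current greedy joint action is the smallest margin by which any agent prefers its part of that action. Up to errors controlled by the amount of exploration, it is updated like one entry of a centralized Q-table.

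\subsection{Our Contributions}

\begin{itemize}
\item \textbf{Convergence of the unmodified algorithm.} In every irreducible cooperative Markov game without ties, small or slowly fading exploration makes the greedy policy almost surely constant from some time on. Its limit is an equilibrium, and the Q-tables converge (Theorem~\ref{thm:main}). Absence of ties holds for almost every reward function.
\item \textbf{Repeated games.} The one-state case proves the assertion of \cite{claus} for $\eps$-greedy agents in games with distinct payoffs, for any number of agents (Corollary~\ref{cor:repeated}).
\item \textbf{Role of the exploration rate.} No positive exploration rate is small enough for all games (Proposition~\ref{prop:example}).
\item \textbf{Technical contributions.} We show that the agents repeatedly pass through long periods in which they evaluate a single joint policy. From the end of such a period they perform a step of policy improvement with probability bounded below. Earlier algorithms impose such periods by design, and here they arise from the dynamics.
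\end{itemize}

\subsection{Related work}

For one agent, Q-learning converges under any sufficiently exploratory policy \cite{watkins,tsitsiklis}. Closely related schemes can fail even for one agent, as recent counterexamples for Monte Carlo exploring starts show \cite{oliviers}.

For repeated games, Leslie and Collins \cite{leslie} divide each update by the probability of the action played and use smooth best responses. They obtain convergence in two-player zero-sum and partnership games. Without this reweighting, \cite{cominetti,bravo} prove global convergence when the logit response is flat enough to give a contraction. Purely greedy payoff assessment, with no exploration, is studied in \cite{sarin,funai}. Continuous-time approximations of $\eps$-greedy learners are analyzed in \cite{wunder,banchio}, which show that agents with conflicting interests can sustain non-equilibrium play.

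For cooperative Markov games, the closest work is that of Arslan and Y\"uksel \cite{arslan}. Their agents are also Q-learners who do not observe each other's actions, but they hold their policies fixed through long common exploration phases and revise them with inertia. The phases need not be synchronized in \cite{yongacoglu}. Other guarantees use optimistic updates in deterministic games \cite{lauer}, observed joint actions \cite{wang}, policy gradients \cite{leonardos}, or a separate and slower policy update \cite{maheshwari}.

Several ingredients of our argument have precedents. The notion of policy convergence and the no-fixed-point argument we take from \cite{guoxu} are described in Section~\ref{sec:guarantees}; that paper treats one learner in an i.i.d.\ environment. Reaching an absorbing state through a finite chain of improvements is the usual argument for weakly acyclic games \cite{marden,arslan}. That an agent stays with an action whose reward exceeds its current estimate is familiar from aspiration learning \cite{karandikar}. Our counterexample adapts the general-sum games without deterministic stationary equilibria of \cite{zinkevich}.

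\paragraph*{Section layout} Section~\ref{sec:setup} defines the model. Section~\ref{sec:guarantees} states the convergence theorem and the counterexample. Section~\ref{sec:conditions} gives the three propositions behind the theorem, and Section~\ref{sec:examples} specializes it. All proofs are in the appendices.

\section{Problem Setup}\label{sec:setup}

There are $n$ agents and a finite state space $\cS$ with $m$ elements. Agent $i$ has a finite action set $\cA_i$ with $2\le|\cA_i|\le K$, and $\cA=\prod_i\cA_i$. The discount factor is $\gamma\in(0,1)$. When $m=1$ we also allow $\gamma=0$. Put $B=1/(1-\gamma)$.

Agent $i$ starts from an arbitrary table $Q^i_0:\cS\times\cA_i\to[0,B]$. Let $V^i_t(s)=\max_aQ^i_t(s,a)$, and let $G^i_t(s)$ be the first maximizer in a fixed ordering of $\cA_i$. We call $G_t=(G^i_t)_{i\le n}$ the \emph{greedy policy}. Step $t$ has four stages.
\begin{itemize}
\item \textbf{State:} All agents observe $S_t$.
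\item \textbf{Action selection:} Independently, each agent \emph{explores} with probability $\eps_t$, drawing $A^i_t$ uniformly from $\cA_i$. Otherwise it plays $A^i_t=G^i_t(S_t)$.
\item \textbf{Outcome:} A common reward $R_t\in[0,1]$ and the next state are drawn from a law that depends only on $(S_t,A_t)$. The reward has mean $r(S_t,A_t)$, and $S_{t+1}\sim P(\cdot\mid S_t,A_t)$.
\item \textbf{Update:} Each agent changes the one entry it used:
\begin{equation}\label{eq:update}
Q^i_{t+1}(S_t,A^i_t)=(1-\alpha_t)Q^i_t(S_t,A^i_t)+\alpha_tY^i_t,\qquad Y^i_t=R_t+\gamma V^i_t(S_{t+1}).
\end{equation}
\end{itemize}
Let $\cF_t$ be the history up to and including $S_t$. A \emph{policy} will mean a map $g:\cS\to\cA$.

\begin{assumption}[Irreducibility]\label{a:irr}
The state chain is irreducible under every policy.
\end{assumption}

\subsection{Learning Targets}

For $v\in\mathbb R^{\cS}$ and $h\in\cA$, define
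\[
(T_hv)(s)=r(s,h)+\gamma\sum_{s'}P(s'\mid s,h)v(s'),
\]
and for a policy $g$ let $(T_gv)(s)=(T_{g(s)}v)(s)$. The value $V^g$ is the fixed point of $T_g$. The \emph{advantage} of $h$ at $s$ is
\[
D^g(s,h)=(T_hV^g)(s)-V^g(s).
\]
An action $a\in\cA_i$ is a \emph{better reply} to $g$ at $s$ if $D^g(s,(a,g^{-i}(s)))>0$. It is a \emph{worse reply} if this quantity is negative. A policy with no better replies is an \emph{equilibrium}. By the policy improvement theorem, this is the same as a deterministic Markov perfect equilibrium.

Let $\eps_\infty=\lim_t\eps_t$. If the other agents play $\eps_\infty$-greedily around $g$, agent $i$ faces a Markov decision process. We write $Q^i_g$ for the action-value function of $g^i$ in that process.

\subsection{Challenge}

The target of the update \eqref{eq:update} depends on the other agents' greedy actions, which are discontinuous functions of their tables. The mean update is therefore not a contraction, and it usually has many fixed points. The averaged dynamics can also stay on a surface where several agents are nearly indifferent. There the agents switch on the scale of single steps, and their choices are correlated through the common reward. A proof must exclude both large cycles and such persistent switching.

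\section{Convergence Guarantees}\label{sec:guarantees}

We use an almost sure version of the notion of policy convergence in \cite{guoxu}, allowing the limit to be random.

\begin{definition}[Policy convergence]
The agents \emph{converge to $g$} if $G_t=g$ for all sufficiently large $t$.
\end{definition}

On this event, every agent's action probabilities converge at every state. We need two further assumptions.

\begin{assumption}[No ties]\label{a:gen}
$D^g(s,h)\ne0$ for every policy $g$, state $s$ and joint action $h\ne g(s)$. We write $\Delta$ for the smallest of these absolute values.
\end{assumption}

\begin{assumption}[Schedules]\label{a:steps}
The sequences $\alpha_t,\eps_t\in(0,1]$ are deterministic and nonincreasing, with $\alpha_{t+1}/\alpha_t\to1$, $\sum_t\alpha_t^2<\infty$ and $\sum_t\alpha_t\eps_t=\infty$.
\end{assumption}

\begin{remark}
For $h\neq g(s)$, the advantage $D^g(s,h)$ is an affine function of $r$ with coefficient one on $r(s,h)$. For any $P$ and $\gamma$, Assumption~\ref{a:gen} therefore fails only on finitely many hyperplanes of reward functions.
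\end{remark}

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{a:irr}--\ref{a:steps} hold. There are constants $\beps>0$ and $L<\infty$, depending only on the game, with the following property. If
\[
\eps_\infty<\beps\qquad\text{and}\qquad\sum_t\alpha_t\eps_t^{L}=\infty,
\]
then almost surely the agents converge to an equilibrium $g$, and $Q^i_t\to Q^i_g$ for every $i$.
\end{theorem}

\emph{The role of joint leads.} An agent's \emph{lead} at a state is the gap between its two largest entries there. When nobody explores, all agents update their largest entries with the same reward, so all leads change by almost the same amount. The greedy joint action changes when the smallest lead reaches zero. For a joint action $h$, the sum of the updates made while $h$ is greedy is therefore close to the net change of the smallest lead over those periods, which is bounded. Hence any joint action that is played for a long time has average advantage close to zero. This statement concerns joint actions, although no agent observes them, and it excludes persistent switching.

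The errors in this argument come from exploration and from \emph{overshoots}, in which a greedy entry falls strictly below the runner-up. An overshoot lowers the sum of the non-greedy entries, and only exploration can raise that sum. The total overshoot is thus bounded by a constant plus a multiple of the total exploration.

\emph{Comparison to prior work.} Unlike \cite{arslan,yongacoglu,maheshwari}, the agents revise their policies at every step, with no inertia and no separate policy iterate. Unlike \cite{leslie,cominetti,bravo}, the updates are unweighted, the response is discontinuous, and the game has states. Our hypotheses are narrower than the informal statement in \cite{claus} in other respects. We do not treat games with exact ties, Boltzmann exploration, or rapidly decreasing exploration. We also use a common step size $\alpha_t$. The limit need not be the best equilibrium.

The last assertion of the theorem is a consequence of the following fact, which holds for every exploration rate.

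\begin{proposition}\label{prop:limit}
Suppose Assumptions~\ref{a:irr} and~\ref{a:steps} hold. Almost surely on the event that the agents converge to $g$, we have $Q^i_t\to Q^i_g$ for all $i$. In that case $g^i(s)$ maximizes $Q^i_g(s,\cdot)$ for all $i$ and $s$.
\end{proposition}

\subsection{An Example of Policy Non-convergence}

Guo and Xu \cite{guoxu} prove non-convergence of a misspecified estimator by showing that its dynamics have no fixed point. The same reasoning applies here. Each agent accounts for its teammates' future exploration but not for its own, so agents with a common reward can still disagree.

\begin{proposition}\label{prop:example}
For every $\eps\in(0,6/7)$ there is a game with two agents, two states and two actions per agent that satisfies Assumptions~\ref{a:irr} and~\ref{a:gen} and has the following property. If $\eps_t\equiv\eps$ and Assumption~\ref{a:steps} holds, then almost surely $G_t$ changes infinitely often.
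\end{proposition}

The threshold $\beps$ in Theorem~\ref{thm:main} therefore cannot be chosen independently of the game.

\section{Sufficient Conditions for Policy Convergence}\label{sec:conditions}

A policy converges if its summary statistics converge to a point at which the policy map is continuous \cite[Theorem 4.1]{guoxu}. For a greedy policy, continuity means that all leads are positive. We look for times at which the tables are already close to such a point, except possibly for the entries of better replies.

\begin{definition}[Settled time]
Time $t$ is \emph{$(\delta,\eta)$-settled at $g$} if $G_t=g$, if $|V^i_t(s)-V^g(s)|\le\eta$ for all $i$ and $s$, and if $Q^i_t(s,a)\le V^g(s)-\delta$ whenever $a$ is a worse reply of agent $i$ to $g$ at $s$.
\end{definition}

Greedy entries move at rate $\alpha_t$ and the other entries at rate $\alpha_t\eps_t$. Accordingly, a set of steps $I$ has a \emph{fast length} and a \emph{slow length},
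\[
\tau(I)=\sum_{t\in I}\alpha_t,\qquad \mu(I)=\sum_{t\in I}\alpha_t\eps_t .
\]
Let $t^{+x}$ be the first time $u$ with $\mu([t,u))\ge x$.

Under Assumptions~\ref{a:irr}--\ref{a:steps}, there are positive constants $\delta,\eta,\beps,\Lambda,L_0$, depending only on the game, such that the next three propositions hold whenever $\eps_\infty<\beps$. In them, ``settled'' means $(\delta,\eta)$-settled.

\subsection{Reaching a settled time}

\begin{proposition}\label{prop:settle}
For all large $t$, with conditional probability at least $1/2$ given $\cF_t$, some time in $[t,t^{+1}]$ is settled at some policy.
\end{proposition}

No condition is placed on the tables at time $t$. The proof uses the joint leads.

\subsection{Leaving a settled time}

\begin{proposition}\label{prop:hold}
Almost surely, for all large $t$, if $t$ is settled at an equilibrium $g$ then $G_u=g$ for all $u\ge t$.
\end{proposition}

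\begin{proposition}\label{prop:improve}
For all large $t$, the following holds on the event that $t$ is settled at a policy $g$ that is not an equilibrium. With conditional probability at least $\frac12(\eps_{t^{+\Lambda}}/K)^{L_0}$ given $\cF_t$, some time in $[t,t^{+\Lambda}]$ is settled at a policy $g'$ with $V^{g'}(s)>V^g(s)$ for all $s$.
\end{proposition}

Several better replies may reach the top of their tables at once. Proposition~\ref{prop:improve} uses a bounded number of exploration steps to break such ties in favor of one agent per state.

\section{Examples}\label{sec:examples}

\subsection{Constant and Fading Exploration}

Take $\alpha_t=(t+1)^{-\omega}$ with $\omega\in(1/2,1]$. Theorem~\ref{thm:main} covers every constant $\eps_t\equiv\eps<\beps$, and every schedule annealed to a positive floor below $\beps$. It also covers schedules that require no knowledge of the game.

\begin{corollary}\label{cor:fading}
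Suppose Assumptions~\ref{a:irr} and~\ref{a:gen} hold. Let $\alpha_t=(t+1)^{-\omega}$ with $\omega\in(1/2,1)$, and let $\eps_t=1/\log(t+3)$. Almost surely the agents converge to an equilibrium $g$, and $Q^i_t(s,a)\to(T_{(a,g^{-i}(s))}V^g)(s)$.
\end{corollary}

Indeed, $\eps_\infty=0$ and $\sum_t\alpha_t\eps_t^L=\infty$ for every $L$.

\subsection{Repeated Games}

When $m=1$, Assumption~\ref{a:irr} is automatic. Assumption~\ref{a:gen} says that the mean payoffs are distinct, and equilibria are pure Nash equilibria.

\begin{corollary}\label{cor:repeated}
Consider a repeated cooperative game with distinct mean payoffs. Suppose Assumption~\ref{a:steps} holds, $\eps_t\to0$, and $\sum_t\alpha_t\eps_t^L=\infty$ for every $L$. Then almost surely the greedy joint action is eventually a fixed pure Nash equilibrium, and the probability that $A_t$ is a pure Nash equilibrium tends to one.
\end{corollary}

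\appendix

\section{Additional Technical Details}

The letters $C$ and $c$ denote positive constants that depend only on the game and may change between occurrences. Norms are maximum norms. All entries and all targets $Y^i_t$ lie in $[0,B]$, so a step moves an entry by at most $B\alpha_t$.

\subsection{Leads and Overshoots}

Let $b^i_t(s)$ be the second largest entry of $Q^i_t(s,\cdot)$, counted with multiplicity. Put $\theta^i_t=Y^i_t-V^i_t(S_t)$. If agent $i$ plays its greedy action at step $t$, its overshoot is
\[
o^i_t=\big(b^i_t(S_t)-V^i_t(S_t)-\alpha_t\theta^i_t\big)_+ .
\]
Otherwise $o^i_t=0$. Let $E_t$ be the indicator that some agent explores at step $t$. Define
\[
\rho_t=B\alpha_tE_t+\sum_io^i_t,\qquad \rho(I)=\sum_{t\in I}\rho_t,\qquad d_t=\max_i\|V^i_t-V^1_t\|.
\]
The joint leads and the capped entries are
\[
X_t(s,h)=1_{\{G_t(s)=h\}}\min_i\big(V^i_t(s)-b^i_t(s)\big),\qquad
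\check Q^i_t(s,a)=\min\{Q^i_t(s,a),b^i_t(s)\}.
\]

\begin{lemma}\label{lem:step}
At step $t$ only the rows for $s=S_t$ change, and the following hold.
\begin{itemize}
\item[(a)] $|V^i_{t+1}(s)-V^i_t(s)-\alpha_t\theta^i_t|\le2\rho_t$ and $|b^i_{t+1}(s)-b^i_t(s)|\le\rho_t$.
\item[(b)] If $G^i_{t+1}(s)\neq G^i_t(s)$, agent $i$'s lead is at most $B\alpha_t$ before the step and at most $\rho_t$ after it.
\item[(c)] $\check Q^i_{t+1}(s,a)\le\check Q^i_t(s,a)+B\alpha_tE_t$ for all $a$.
\item[(d)] $\big|X_{t+1}(s,h)-X_t(s,h)-1_{\{G_t(s)=h\}}\alpha_t\theta^1_t\big|\le C(\rho_t+\alpha_td_t)$ for all $h$.
\end{itemize}
Moreover, for every interval $I$,
\begin{equation}\label{eq:budget}
\rho(I)\le C+C\sum_{t\in I}\alpha_tE_t .
\end{equation}
\end{lemma}

\subsection{The Noise Event}

Let $Z_t(s)$ be the indicator that $S_u=s$ for some $u\in[t,t+m]$. Consider the finitely many sequences $\xi_t$ of the forms
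\[
1_{\{S_t=s,\,G_t(s)=h\}}\big(U_t-\EE[U_t\mid\cF_t]\big),\qquad
1_{\{t\equiv l\ (\mathrm{mod}\ m),\,G_t(s)=h\}}\big(Z_t(s)-\EE[Z_t(s)\mid\cF_t]\big).
\]
Here $U_t$ is one of $E_t$, $\theta^i_t$ and $1_{\{A^i_t=a\}}(Y^i_t-Q^i_t(s,a))$. Each sequence consists of bounded martingale differences, the second kind along its residue class.

Let $\Omega_t(\zeta)$ be the event that $|\sum_{u\in I}\alpha_u\xi_u|\le\zeta$ for all these sequences and all intervals $I\subset[t,\infty)$. By Doob's inequality and the martingale convergence theorem,
\begin{equation}\label{eq:doob}
\PP(\Omega_t(\zeta)^c\mid\cF_t)\le C\zeta^{-2}\sum_{u\ge t}\alpha_u^2,
\qquad\text{and a.s.\ $\Omega_t(\zeta)$ holds for all large $t$.}
\end{equation}
Write $I_s=\{u\in I:S_u=s\}$ and $I_{s,h}=\{u\in I_s:G_u(s)=h\}$.

\begin{lemma}\label{lem:noise}
There is $p>0$, depending only on the game, such that the following hold on $\Omega_t(\zeta)$ for $\zeta\in(0,1)$, all large $t$, and all intervals $I\subset[t,\infty)$.
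\begin{itemize}
\item[(a)] $\tau(I_{s,h})\ge p\,\tau(\{u\in I:G_u(s)=h\})-C\zeta$. Also $\tau(I_s)\ge p\tau(I)-C\zeta$ and $\mu(I_s)\ge p\mu(I)-C\zeta$.
\item[(b)] $\sum_{u\in I_{s,h}}\alpha_uE_u\le n\mu(I_{s,h})+\zeta$, and $\rho(I)\le C(1+\mu(I))$.
\item[(c)] $\big|\sum_{u\in I_{s,h}}\alpha_u\big(\theta^i_u-(T_hV^i_u-V^i_u)(s)\big)\big|\le C\mu(I)+\zeta$. Furthermore,
\begin{equation}\label{eq:td}
V^i_{u+1}(s)=V^i_u(s)+\alpha_u1_{\{S_u=s\}}(T_{G_u}V^i_u-V^i_u)(s)+e_u(s)+e'_u(s),
\end{equation}
where $|e_u(s)|\le C(\rho_u+\alpha_u\eps_u)$ and $|\sum_{u\in I}e'_u(s)|\le C\zeta$.
\item[(d)] For $a\ne h^i$ and $u\in I_{s,h}$,
\begin{equation}\label{eq:explore}
Q^i_{u+1}(s,a)=Q^i_u(s,a)+\frac{\alpha_u\eps_u}{|\cA_i|}\big(y_u-Q^i_u(s,a)\big)+e''_u,
\end{equation}
where $|y_u-(T_{(a,h^{-i})}V^i_u)(s)|\le nB\eps_u$ and $|\sum_{u\in I_{s,h}}e''_u|\le\zeta$.
\end{itemize}
\end{lemma}

We also need a consequence of irreducibility. For a state $s$, define layers
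\begin{equation}\label{eq:layers}
\cS_0=\{s\},\qquad \cS_{k+1}=\cS_k\cup\{x:P(\cS_k\mid x,h)>0\text{ for every }h\in\cA\}.
\end{equation}
Then $\cS_{m-1}=\cS$. Otherwise the layers stabilize at a proper subset. At each state outside it we could choose a joint action that avoids it, which contradicts Assumption~\ref{a:irr}. Consequently, whatever actions are played, $s$ is reached within $m$ steps with probability at least some $p_0>0$.

\section{Proofs of Main Theorems}

In Sections~\ref{app:settle}--\ref{app:improve}, the constant $\beps$ is chosen last, as small as the other constants require. The time $t$ is then taken large enough that $\eps_u\le\beps$ for $u\ge t$ and that $\alpha_t$ is negligible compared with every constant. In particular, we ignore rounding when we cut intervals into pieces of equal slow length. We abbreviate $\Omega_t=\Omega_t(\beps)$. Note that
\begin{equation}\label{eq:long}
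\tau(I)\ge\mu(I)/\beps\qquad\text{for }I\subset[t,\infty).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:settle}}\label{app:settle}

We find $\delta_0>0$, depending only on the game, with the following property. For any $\eta\in(0,\delta_0/2]$, if $\beps$ is small enough, then on $\Omega_t$ the interval $[t,t^{+1}]$ contains a $(\delta_0,\eta)$-settled time. By \eqref{eq:doob}, this proves the proposition for every $\delta\le\delta_0$.

Write $v_u=V^1_u$. Let $\beta\in(0,1)$ be a constant to be fixed in Step 3. By \eqref{eq:long}, an interval whose slow length is bounded below in terms of $\beta$ has arbitrarily large fast length once $\beps$ is small.

\textbf{Step 1: a quiet interval.} By Lemma~\ref{lem:noise}(b), $\rho+\mu$ is at most $C$ on $[t,t^{+1})$. Cut this interval into $\lceil C/\beta\rceil$ pieces of equal slow length. On one piece, $\rho+\mu\le\beta$. Let $J$ be the second half of that piece, so that $\mu(J)\ge c\beta$.

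By Lemma~\ref{lem:step}(a), the difference $z_u=V^i_u-V^1_u$ satisfies
\[
z_{u+1}(S_u)=z_u(S_u)+\alpha_u\big(\gamma z_u(S_{u+1})-z_u(S_u)\big)+O(\rho_u).
\]
The reward has cancelled. Lemma~\ref{lem:contract}, applied pathwise on the whole piece, gives
\begin{equation}\label{eq:sync}
d_u\le C\beta\quad(u\in J),\qquad\sum_{u\in J}\alpha_ud_u\le C.
\end{equation}
In addition, each $b^i_u(s)$ varies by at most $\beta$ on $J$. The errors in \eqref{eq:td} sum to at most $C\beta$ in absolute value over every subinterval of $J$.

\textbf{Step 2: the values are nearly constant on a subinterval.} Choose $k\ge1$ with $\gamma^kB\le\beta$, and put $N=2k+1$. Say that $s$ \emph{switches} in an interval if $G_u(s)$ is not constant there.

Cut $J$ into $N$ pieces of equal slow length. If some state switches in $J$ but not in one of the pieces, replace $J$ by that piece and repeat. Each replacement reduces the number of switching states, so at most $m$ replacements occur. We obtain an interval cut into $N$ pieces such that each state either never switches or switches in every piece.

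For $0\le j\le k$, let $J_j$ be the union of the central $2j+1$ pieces. Then $\mu(J_0)\ge c\beta N^{-m-1}$. Let $\omega_j$ be the largest oscillation on $J_j$ of any coordinate of $v_u$. We claim that
\begin{equation}\label{eq:osc}
\omega_j\le\gamma\omega_{j+1}+C\beta\qquad(j<k).
\end{equation}
For a state $s$ and a joint action $h$, let $y^-_h$ and $y^+_h$ be the minimum and maximum of $(T_hv_u)(s)$ over $J_{j+1}$. Then $y^+_h-y^-_h\le\gamma\omega_{j+1}$.

Suppose first that $s$ never switches, and let $h$ be its greedy joint action. Apply Lemma~\ref{lem:average} to \eqref{eq:td} from the start of $J_{j+1}$. By Lemma~\ref{lem:noise}(a), the weight of the initial value is at most $\beta$ by the time $J_j$ begins. Hence $v_u(s)\in[y^-_h-C\beta,\,y^+_h+C\beta]$ on $J_j$.

Suppose now that $s$ switches in every piece. Let $b$ be the value of $\max_ib^i_u(s)$ at the start of $J_k$. By Step 1, $v_u(s)\ge b-C\beta$ throughout $J_k$. By Lemma~\ref{lem:step}(b) and Step 1, $v_u(s)\le b+C\beta$ immediately before and after any switch at $s$.

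Fix $u\in J_j$. Let $[u_0,u_1]$ be the maximal interval containing $u$ on which the greedy joint action at $s$ is constant, and call that action $h$. Both outer pieces of $J_{j+1}$ contain a switch. Therefore $[u_0,u_1]\subset J_{j+1}$, and $v_{u_0}(s),v_{u_1}(s)\le b+C\beta$. Lemma~\ref{lem:average} on $[u_0,u]$ and on $[u,u_1]$ gives
\[
v_u(s)\le\max\{v_{u_0}(s),y^+_h\}+C\beta,\qquad
v_{u_1}(s)\ge\min\{v_u(s),y^-_h\}-C\beta .
\]
So either $v_u(s)\le b+C\beta$, or both $y^+_h\ge v_u(s)-C\beta$ and $y^-_h\le b+C\beta$. In either case $v_u(s)\le b+\gamma\omega_{j+1}+C\beta$. This proves \eqref{eq:osc}.

Iterating \eqref{eq:osc} from $\omega_k\le B$ gives $\omega_0\le C\beta$, with $C$ independent of $\beta$.

\textbf{Step 3: one policy is played almost all the time.} Write $H=J_0$. Sum Lemma~\ref{lem:step}(d) over $H$. Since $0\le X_u\le B$, \eqref{eq:sync} and Lemma~\ref{lem:noise}(c) give
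\begin{equation}\label{eq:balance}
\Big|\sum_{u\in H_{s,h}}\alpha_u(T_hv_u-v_u)(s)\Big|\le C\qquad\text{for all }s,h.
\end{equation}
For each $s$, choose $g(s)$ to maximize $\tau(H_{s,h})$ over $h$. By Lemma~\ref{lem:noise}(a) and \eqref{eq:long}, this maximum is at least $1/\beta$. The function $(T_hv_u-v_u)(s)$ oscillates by at most $2\omega_0$ on $H$. Thus \eqref{eq:balance} implies $\|T_gv_u-v_u\|\le C\beta$, and hence $\|v_u-V^g\|\le C\beta$, for all $u\in H$.

Now fix $\beta$ so small that
\begin{equation}\label{eq:near}
\|V^i_u-V^g\|\le\Delta/8\qquad\text{for all $i$ and all }u\in H.
\end{equation}
From here on, constants may depend on $\beta$. For $h\ne g(s)$, the function $(T_hv_u-v_u)(s)$ is within $\Delta/4$ of $D^g(s,h)$. It therefore has constant sign on $H$ and absolute value at least $3\Delta/4$. By \eqref{eq:balance} and Lemma~\ref{lem:noise}(a),
\begin{equation}\label{eq:bad}
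\tau(\{u\in H:G_u\ne g\})\le C.
\end{equation}

\textbf{Step 4: accurate times.} Let $I$ be the first or last third of $H$ in slow length. By \eqref{eq:td}, $z_u=V^i_u-V^g$ satisfies the recursion of Lemma~\ref{lem:contract} on $I$. Its errors are those of \eqref{eq:td}, together with $\alpha_u1_{\{S_u=s\}}D^g(s,G_u(s))$. The latter sum to at most $C$ in absolute value by \eqref{eq:bad}. Hence
\[
\sum_{u\in I}\alpha_u\Big(\max_i\|V^i_u-V^g\|+1_{\{G_u\ne g\}}\Big)\le C(1+\beps\,\tau(I)).
\]
Divide by $\tau(I)\ge c/\beps$. If $\beps$ is small, we obtain times $t_1$ in the first third and $t_2$ in the last third at which $G=g$ and $\max_i\|V^i-V^g\|\le\eta$.

\textbf{Step 5: worse replies fall behind.} Let $a$ be a worse reply of agent $i$ to $g$ at $s$. Put $x_u=\check Q^i_u(s,a)$ and $I=[t_1,t_2)$. Then $x_{t_1}\le V^g(s)+\eta$.

For $u\in I_{s,g(s)}$ we have $x_u=Q^i_u(s,a)$ and $x_{u+1}\le Q^i_{u+1}(s,a)$. So $x_u$ satisfies \eqref{eq:explore} with ``$\le$'' in place of equality. By \eqref{eq:near}, its targets satisfy $y_u\le V^g(s)-\Delta/2$.

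At the remaining visits to $s$, Lemma~\ref{lem:step}(c) bounds the increase of $x_u$ by $B\alpha_uE_u$. These increases sum to at most $C\beps$, by Lemma~\ref{lem:noise}(b) and \eqref{eq:bad}. Similarly,
\[
\mu(I_{s,g(s)})\ge p\mu(H)/3-C\beps\ge c.
\]
Lemma~\ref{lem:average} now gives $x_{t_2}\le V^g(s)+\eta-c'\Delta+C\beps$, where $c'>0$ does not depend on $\eta$ or $\beps$. Set $\delta_0=c'\Delta/2$. For $\eta\le\delta_0/2$ and small $\beps$,
\[
Q^i_{t_2}(s,a)=x_{t_2}\le V^g(s)-\delta_0.
\]
Thus $t_2$ is $(\delta_0,\eta)$-settled at $g$. \qed

\subsection{Proof of Proposition~\ref{prop:hold}}\label{app:hold}

We first fix $\delta$. Suppose $D^g(s,g'(s))\ge0$ for all $s$, with strict inequality somewhere. Then
\[
V^{g'}-V^g=(I-\gamma P_{g'})^{-1}\big(D^g(s,g'(s))\big)_s
\]
is positive at every state, by irreducibility. Let $\delta_1>0$ be a lower bound for its coordinates over all such pairs $(g,g')$. Put $\delta=\min\{\delta_0,\delta_1/2,\Delta/2\}$. The constant $\eta$ will be small compared with $\delta$, and $\beps\le\eta$.

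Let $t$ be settled at $g$. Say that there is a \emph{contact} at state $s$ at time $u$ if some better reply $a$ of some agent $i$ to $g$ at $s$ satisfies
\[
Q^i_u(s,a)\ge Q^i_u(s,g^i(s))-B\alpha_u .
\]
Let $\sigma\ge t$ be the first time with a contact at any state.

\begin{lemma}\label{lem:hold}
On $\Omega_t$, for $t\le u\le\sigma$ we have $G_u=g$ and $\|V^i_u-V^g\|\le C\eta$, and every worse reply satisfies $Q^i_u(s,a)\le V^g(s)-3\delta/4$. If $g$ is not an equilibrium, then $\mu([t,\sigma))\le C$.
\end{lemma}

If $g$ is an equilibrium, there are no better replies and $\sigma=\infty$. Proposition~\ref{prop:hold} then follows from Lemma~\ref{lem:hold} and \eqref{eq:doob}. \qed

\subsection{Proof of Proposition~\ref{prop:improve}}\label{app:improve}

Let $t$ be settled at a non-equilibrium $g$. Let $\Lambda$ exceed the bound on $\mu([t,\sigma))$ in Lemma~\ref{lem:hold} by two.

\textbf{Step 1: a change of measure.} Let $\sigma_s\ge t$ be the first contact time at $s$, so that $\sigma=\min_s\sigma_s$. At time $\sigma_s$, choose by a fixed rule one better reply $a$ in contact, and put $h_s=(a,g^{-i}(s))$. Then $D^g(s,h_s)\ge\Delta$. Define the \emph{designated policy}
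\[
\tilde g_u(s)=\begin{cases}g(s),&u<\sigma_s,\\ h_s,&u\ge\sigma_s.\end{cases}
\]

Fix an integer $\ell$, chosen in Step 3. Define a law $\tilde\PP$ as follows. At the first $\ell$ visits to $s$ from time $\sigma_s$ on, provided they occur before $t^{+\Lambda}$, all agents explore and draw $h_s$. We call these steps \emph{forced}. All other steps follow the algorithm.

There are at most $\ell m$ forced steps. Under $\PP$, each prescribed draw has probability at least $(\eps_{t^{+\Lambda}}/K)^n$. Hence, for every event $F\in\cF_{t^{+\Lambda}}$,
\[
\PP(F\mid\cF_t)\ge(\eps_{t^{+\Lambda}}/K)^{L_0}\,\tilde\PP(F\mid\cF_t),\qquad L_0=n\ell m.
\]
It suffices to show that the event in the proposition has $\tilde\PP$-probability at least $1/2$.

Define $\Omega_t$ using conditional expectations under $\tilde\PP$. Then \eqref{eq:doob} still holds. So do Lemmas~\ref{lem:noise} and~\ref{lem:hold}, after enlarging constants, because the forced steps contribute at most $C\ell m\alpha_t\le\beps$ to any sum. We work on $\Omega_t$, whose complement has probability at most $1/8$ for large $t$.

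Say that a \emph{failure} occurs at time $u\ge\sigma$ if $G_u(s)\ne\tilde g_u(s)$ at some state $s$ that either has had no contact or has completed its $\ell$ forced visits. Let $u_f$ be the first failure time. Write $\tau_u=\tau([\sigma,u))$ and fix $x=\min\{1,\Delta/(32B)\}$. A constant $T>1$, depending on $\eta$, is chosen in Step 4. We take $\beps$ so small that $\beps(T+2)\le\eta$.

\textbf{Step 2: estimates up to the first failure.} Consider times $u\in[\sigma,u_f]$ with $\tau_u\le T+1$. At each unforced step before $u_f$, the greedy joint action at the visited state is the designated one. At such a step there is no overshoot, except possibly at step $u_f-1$. Thus \eqref{eq:td} holds with $\tilde g_u$ in place of $G_u$, and its errors sum to at most $C\beps$ over intervals of fast length at most two.

Define $\hat z_\sigma=0$ and
\[
\hat z_{u+1}(s)=\hat z_u(s)+\alpha_u1_{\{S_u=s\}}\Big(D^g(s,\tilde g_u(s))+\gamma\sum_{s'}P(s'\mid s,\tilde g_u(s))\hat z_u(s')-\hat z_u(s)\Big).
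\]
Lemma~\ref{lem:contract}, applied to $V^j_u-V^g-\hat z_u$, gives for every agent $j$
\begin{equation}\label{eq:lower}
V^j_u(s)\ge V^g(s)+\hat z_u(s)-C\eta .
\end{equation}
All designated advantages are nonnegative, so $\hat z_u\ge0$.

Use the layers \eqref{eq:layers} around a state whose contact time is $\sigma$. At that state, the target in the recursion for $\hat z$ is at least $\Delta$. By Lemmas~\ref{lem:average} and~\ref{lem:noise}(a), $\hat z_u\ge cx$ there once $\tau_u\ge x/m$. On $\cS_{k+1}\setminus\cS_k$, the target is at least $c\min_{\cS_k}\hat z_u$. By induction, $\hat z_u\ge(cx)^{k+1}$ on $\cS_k$ once $\tau_u\ge(k+1)x/m$. There is therefore a constant $\kappa\in(0,\delta_1/2]$, depending only on the game, such that
\begin{equation}\label{eq:rise}
\hat z_u(s)\ge3\kappa\qquad\text{for all $s$, when }\tau_u\ge x .
\end{equation}

An undesignated entry changes only at unforced steps with exploration. By Lemma~\ref{lem:noise}(b), these changes total at most $C\beps(T+2)\le C\eta$. At time $\sigma$, all entries at $s$ are at most $V^g(s)+C\eta$. An entry that loses its designation at $\sigma_s$ exceeds a previously undesignated entry by at most $B\alpha_{\sigma_s}$. Hence
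\begin{equation}\label{eq:upper}
Q^j_u(s,a)\le V^g(s)+C\eta\qquad\text{for all }a\ne\tilde g^j_u(s).
\end{equation}
By the same bound and Lemma~\ref{lem:hold}, worse replies to $g$ stay below $V^g(s)-3\delta/4+C\eta$.

Fix $\eta\le\delta_0/2$ so small that every term $C\eta$ above is at most $\min\{\kappa,\delta/4,\Delta/32\}$. We draw two conclusions.

First, no failure occurs at a state without a contact. There the better replies are strictly below the designated entries, and the worse replies are not maximal by \eqref{eq:lower}. The same reasoning shows that $G_{\sigma_s}(s)=g(s)$, because a better reply cannot close a gap larger than $B\alpha_u$ in one step.

Second, when $\tau_u\ge x$, \eqref{eq:lower}--\eqref{eq:upper} show that the largest entries are at least $V^g(s)+2\kappa$, while all undesignated entries are at most $V^g(s)+\kappa$. At such times $G_u=\tilde g_u$, so there is no failure and no new contact.

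\textbf{Step 3: no failure after the forced visits.} It remains to exclude a failure with $\tau_u<x$ at a state $s$ that has completed its forced visits. Fix an agent $j$ and an action $a\ne h^j_s$, and put
\[
\Gamma_u=Q^j_u(s,h^j_s)-Q^j_u(s,a).
\]
Since $G_{\sigma_s}(s)=g(s)$, the definition of contact gives $\Gamma_{\sigma_s}\ge-B\alpha_{\sigma_s}$.

Let $u_1<u_2<\cdots$ be the visits to $s$ from time $\sigma_s$ on. Consider those before $u_f$ with $\tau_{u_l}<x$. At these times $\|V^j_u-V^g\|\le C\eta+Bx\le\Delta/8$, so
\[
(T_{h_s}V^j_u)(s)-Q^j_u(s,h^j_s)\ge3\Delta/4 .
\]
The joint action $h_s$ is played with probability at least $1-n\beps$, either because the step is forced or because $h_s$ is greedy. Therefore
\[
\Gamma_{u_l+1}-\Gamma_{u_l}\ge\alpha_{u_l}(\Delta/2+\xi_l),
\]
where the $\xi_l$ are martingale differences with $|\xi_l|\le2B$. Set $\xi_l=0$ at the later visits.

With $\lambda=\Delta/(8B^2)$, the process $\exp(-\lambda\sum_{l\le k}(\xi_l+\Delta/4))$ is a supermartingale by Hoeffding's lemma. Thus, except with probability $e^{-\lambda M}$,
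\[
\sum_{l\le k}(\xi_l+\Delta/4)\ge-M\qquad\text{for all }k .
\]
Choose $M$ so that $nKm\,e^{-\lambda M}\le1/8$. Because the step sizes are nonincreasing, summation by parts gives
\[
\Gamma_{u_k+1}\ge-(B+M)\alpha_{\sigma_s}+\frac\Delta4\sum_{l\le k}\alpha_{u_l}.
\]
Fix $\ell>8(B+M)/\Delta$. The conditional mean of $u_\ell-\sigma_s$ is bounded, and $\alpha_{u+1}/\alpha_u\to1$. So for large $t$, except with probability $1/8$, we have $\alpha_{u_\ell}\ge\alpha_{\sigma_s}/2$ at every state with a contact. Then $\Gamma_{u_k+1}>0$ for every $k\ge\ell$ under consideration, simultaneously for all $s,j,a$. This excludes the remaining failures.

\textbf{Step 4: the next settled time.} With $\tilde\PP$-probability at least $5/8$, there is no failure while $\tau_u\le T+1$. On that event, $G_u$ equals a fixed policy $g'$ for $x\le\tau_u\le T+1$. Its advantages relative to $g$ are nonnegative and not all zero, so $V^{g'}\ge V^g+\delta_1$.

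Let $u$ be the first time with $\tau_u\ge T$. Lemma~\ref{lem:contract} gives
\[
\|V^j_u-V^{g'}\|\le C(e^{-c(T-x)}+\beps).
\]
This is at most $\eta$ if we choose $T$ large and then $\beps$ small. All non-greedy entries are at most $V^g(s)+\kappa\le V^{g'}(s)-\delta$. So $u$ is settled at $g'$. Finally, $\mu([\sigma,u))\le\beps(T+1)\le1$, which gives $u\le t^{+\Lambda}$.

The constants were chosen in the order $\delta$; then $x,\kappa,M,\ell$; then $\eta$; then $T$; then $\beps$. All depend only on the game. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $D=|\cA|^m$ be the number of policies. Put $\Lambda'=2+D(\Lambda+1)$, $t_0=0$ and $t_{k+1}=t_k^{+\Lambda'}$. Let $F_k\in\cF_{t_{k+1}}$ be the event that some time in $[t_k,t_{k+1}]$ is settled at an equilibrium.

Apply Proposition~\ref{prop:settle} at $t_k$. Then apply Proposition~\ref{prop:improve} at the first settled time, and again at each successive improved settled time. These are stopping times. Since values increase strictly, an equilibrium is reached after fewer than $D$ improvements. Hence, for large $k$,
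\[
\PP(F_k\mid\cF_{t_k})\ge c\,\eps_{t_{k+1}}^{DL_0}.
\]
Put $L=DL_0+1$. Since $\eps_t$ is nonincreasing,
\[
\sum_{t=t_{k+1}}^{t_{k+2}-1}\alpha_t\eps_t^{L}\le(\Lambda'+1)\,\eps_{t_{k+1}}^{DL_0}.
\]
By hypothesis, the conditional probabilities therefore have infinite sum. L\'evy's conditional Borel--Cantelli lemma \cite[Corollary 2.3]{hall} shows that infinitely many $F_k$ occur almost surely. By Proposition~\ref{prop:hold}, the agents converge to an equilibrium. Proposition~\ref{prop:limit} gives the convergence of the tables. \qed

\subsection{Proof of Proposition~\ref{prop:limit}}

Suppose $G_u=g$ for all large $u$. Then $V^i_u(s)=Q^i_u(s,g^i(s))$. At a visit to $s$, this entry is updated with probability $1-\eps_u+\eps_u/|\cA_i|\ge1/K$. Given that it is updated, its mean target is within $C|\eps_u-\eps_\infty|$ of the Bellman target for $g^i$ in agent $i$'s limiting decision process.

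Hence $z_u(s)=V^i_u(s)-Q^i_g(s,g^i(s))$ satisfies the recursion of Lemma~\ref{lem:contract}. By \eqref{eq:doob}, the constant $\zeta$ there can be made arbitrarily small by starting late. So $z_u\to0$.

Each non-greedy entry follows \eqref{eq:explore}, with targets that converge to $Q^i_g(s,a)$. Its rates have infinite sum, by Lemma~\ref{lem:noise}(a). Lemma~\ref{lem:average} gives $Q^i_u(s,a)\to Q^i_g(s,a)$. The maximizing property passes to the limit. \qed

\subsection{Proof of Proposition~\ref{prop:example}}

Let $\gamma=1/2$ and $\cS=\{s_1,s_2\}$. At $s_i$, agent $i$ chooses \emph{stay} or \emph{move}, and the state then changes with probability $1/4$ or $3/4$ respectively. The other agent chooses \emph{careful} or \emph{careless}, which does not affect the transition. When agent $i$ plays $a$ at $s_i$, the reward is
\[
\frac12+\frac\eps8\,1_{\{i=1\}}-\frac18\,w(s_i,a)\,1_{\{\text{the other agent is careless}\}},
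\]
where
\[
w(s_1,\text{stay})=1,\quad w(s_1,\text{move})=\tfrac{17}{24},\quad w(s_2,\text{stay})=1,\quad w(s_2,\text{move})=\tfrac{15}8 .
\]
Assumption~\ref{a:irr} holds.

By Proposition~\ref{prop:limit}, it suffices to show that no policy $g$ makes each $g^i$ optimal against the other agent's $\eps$-greedy play. In such a policy both agents are careful, since carelessness lowers the reward and changes nothing else. Each is then careless by exploration with probability $\eps/2$.

Subtract $1/2$ from the rewards and measure them in units of $\eps/16$. Agent 1 receives $1$ for staying at $s_1$, $31/24$ for moving from $s_1$, and $0$ at $s_2$. Agent 2 receives $2$ at $s_1$, $-1$ for staying at $s_2$, and $-15/8$ for moving from $s_2$.

Evaluate an agent's own policy \emph{stay}. Its value at $s_1$ minus its value at $s_2$ equals the corresponding reward difference divided by $H$. Here $H=3/4+\eps/8$ if the other agent's greedy action is to stay, and $H=1-\eps/8$ if it is to move. The advantage of moving is therefore
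\[
\frac7{24}-\frac1{4H}\quad\text{for agent 1},\qquad 3\Big(\frac1{4H}-\frac7{24}\Big)\quad\text{for agent 2}.
\]
For $\eps<6/7$ we have $3/4+\eps/8<6/7<1-\eps/8$. So agent 1 must move exactly when agent 2 moves, while agent 2 must move exactly when agent 1 stays. This is impossible.

All the comparisons are strict. They survive a small perturbation of the rewards, which we may choose so that Assumption~\ref{a:gen} holds. \qed

\section{Proofs of Auxiliary Lemmas}

\subsection{Proof of Lemma~\ref{lem:step}}

Drop the indices $i$ and $s$. Suppose first that the agent plays its greedy action. Then
\[
V_{t+1}=\max\{V_t+\alpha_t\theta_t,\,b_t\}=V_t+\alpha_t\theta_t+o_t,\qquad b_t-o_t\le b_{t+1}\le b_t .
\]
A change of greedy action requires $V_t+\alpha_t\theta_t\le b_t$, and then $V_{t+1}=b_t$. No capped entry increases, since $b$ does not increase and the non-greedy entries are unchanged.

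Suppose instead that the agent plays a non-greedy action, so that $E_t=1$. One entry moves by at most $B\alpha_t$, and hence so does each order statistic and each capped entry. If the greedy action changes, the new greedy action is the one just played. The lead is then at most $B\alpha_t$ both before and after the step. This proves (a)--(c).

For (d), note that $|\theta^i_t-\theta^1_t|\le2d_t$. By (a), every agent's lead changes by $\alpha_t\theta^1_t+O(\rho_t+\alpha_td_t)$, and so does the smallest lead. This proves (d) if $G(s)$ does not change. If it changes, the new smallest lead is at most $\rho_t$ by (b), which gives (d) for both the old and the new joint action.

Finally, let $W_t$ be the sum of all non-greedy entries of all agents, so that $0\le W_t\le nmKB$. An agent who plays greedily changes $W$ by exactly $-o^i_t$. Any other agent raises $W$ by at most $B\alpha_t$. Summing over $I$ gives \eqref{eq:budget}. \qed

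\subsection{Proof of Lemma~\ref{lem:noise}}

We have $\EE[Z_u(s)\mid\cF_u]\ge p_0$. On $\Omega_t(\zeta)$, therefore,
\[
\sum_{u\in I}\alpha_u1_{\{G_u(s)=h\}}Z_u(s)\ge p_0\,\tau(\{u\in I:G_u(s)=h\})-m\zeta .
\]
For each $u$ counted on the left, let $u'\in[u,u+m]$ be the first visit to $s$. The rows for $s$ are not updated in between, so $G_{u'}(s)=h$. For large $t$ we have $\alpha_{u'}\ge\alpha_u/2$. Each $u'$ arises from at most $m+1$ values of $u$, and those with $u'\notin I$ contribute at most $m\alpha_t\le\zeta$. This gives the first bound in (a), with $p=p_0/(2m+2)$. Summing over $h$ gives the second. Summation by parts against the nonincreasing sequence $\eps_u\le1$ gives the third.

Part (b) follows from $\EE[E_u\mid\cF_u]\le n\eps_u$ and \eqref{eq:budget}. For (c), the greedy joint action is played with probability at least $1-n\eps_u$. Hence $\EE[\theta^i_u\mid\cF_u]$ is within $nB\eps_u$ of $(T_{G_u}V^i_u-V^i_u)(S_u)$, and we combine this with Lemma~\ref{lem:step}(a). For (d), action $a$ is played with probability $\eps_u/|\cA_i|$, independently of the other agents' actions. Take $y_u=\EE[Y^i_u\mid\cF_u,A^i_u=a]$. \qed

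\subsection{Proof of Lemma~\ref{lem:hold}}

Let $u^*>t$ be the first time with $G_{u^*}\ne g$, possibly infinite. There is no overshoot before step $u^*-1$, and that step contributes at most $C\alpha_t$. Up to time $u^*$, the errors in \eqref{eq:td} therefore sum to at most $C\beps$ over intervals of fast length at most two. Lemma~\ref{lem:contract} gives $\|V^i_u-V^g\|\le C\eta$ for $u\le u^*$.

For a worse reply, the targets in \eqref{eq:explore} are at most $V^g(s)-\Delta/2\le V^g(s)-\delta$. By Lemma~\ref{lem:average}, its entry stays below $V^g(s)-\delta+\beps\le V^g(s)-3\delta/4$. For small $\eta$, it is therefore not greedy at time $u^*$.

If $u^*<\infty$, some better reply must be greedy at time $u^*$. There was then a contact at time $u^*-1$, so $\sigma<u^*$. This proves the first assertion.

For a better reply, the targets in \eqref{eq:explore} are at least $V^g(s)+\Delta/2$ up to time $\sigma$. By Lemmas~\ref{lem:average} and~\ref{lem:noise}(a), after a slow length $C$ its entry would exceed $V^g(s)+\Delta/4>V^i_u(s)$. This is impossible, so $\mu([t,\sigma))\le C$. \qed

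\section{Additional Technical Lemmas}

Both lemmas are deterministic and are standard in stochastic approximation. We include their proofs.

\begin{lemma}[Averaging]\label{lem:average}
Let $x_{u+1}=x_u+a_u(y_u-x_u)+e_u$ for $u\in[t_0,t_1)$, with $a_u\in[0,1]$. Suppose $|\sum_{u\in I}e_u|\le\zeta$ for every subinterval $I$. Put $\Pi=\prod_u(1-a_u)\le\exp(-\sum_ua_u)$. Then
\[
|x_{t_1}-\Pi x_{t_0}-(1-\Pi)\bar y|\le\zeta,
\]
where $\bar y$ is a convex combination of those $y_u$ with $a_u>0$. If the recursion holds with ``$\le$'', the upper bound on $x_{t_1}$ remains valid.
\end{lemma}

\begin{proof}
Unroll the recursion. The error is $\sum_uw_ue_u$, where the weights $w_u=\prod_{u<l<t_1}(1-a_l)$ are nondecreasing and lie in $[0,1]$. Summation by parts bounds it by $\zeta$.
\end{proof}

\begin{lemma}[Contraction]\label{lem:contract}
Let $z_u\in\mathbb R^{\cS}$ satisfy, for $u\in[t_0,t_1)$,
\[
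z_{u+1}(s)=z_u(s)+a_u(s)\big(\gamma(P_uz_u)(s)-z_u(s)\big)+e_u(s)+e'_u(s),
\]
where each $P_u$ is a stochastic matrix and $a_u(s)\in[0,1]$. Suppose that, for all $s$ and all subintervals $I$, we have $\sum_{u\in I}a_u(s)\ge c_0>0$ whenever $\tau(I)\ge1$, and $|\sum_{u\in I}e'_u(s)|\le\zeta$ whenever $\tau(I)\le2$. Then, with constants depending only on $c_0$ and $\gamma$,
\begin{align*}
\|z_{t_1}\|&\le C\Big(e^{-c\tau([t_0,t_1))}\|z_{t_0}\|+\sum_u\|e_u\|+\zeta\Big),\\
\sum_u\alpha_u\|z_u\|&\le C\Big(\|z_{t_0}\|+\sum_u\|e_u\|+\zeta\,\tau([t_0,t_1))\Big).
\end{align*}
\end{lemma}

\begin{proof}
Cut time into blocks of fast length between one and two, with a possibly shorter last block. Without errors, $\|z_u\|$ is nonincreasing. By Lemma~\ref{lem:average}, it shrinks over each full block by the factor $1-(1-\gamma)(1-e^{-c_0})$. The linear map carrying $z_u$ to $z_{u'}$ thus has norm at most $Ce^{-c\tau([u,u'))}$. By superposition, this gives the terms involving $z_{t_0}$ and $e_u$.

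Now consider the solution started from zero at the beginning of one block and driven by $e'$ on that block only. If $M$ is its largest norm on the block, Lemma~\ref{lem:average} gives $M\le\gamma M+\zeta$, so $M\le B\zeta$. After the block, the solution decays exponentially. Summing over blocks bounds the total contribution of $e'$ by $C\zeta$ at every time.
\end{proof}

\end{document}
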